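\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*\defn{\textbf}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Freely generated equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability measure preserving countable Borel equivalence relation is called freely generated if, off a null set, it is the orbit equivalence relation of a free action of a countable group. Furman showed that an ergodic equivalence relation need not have this property. We prove that the property is complete analytic, even among the ergodic subequivalence relations of a single free action. This answers a question of Kechris. More strongly, no coanalytic set separates the freely generated ergodic relations from those which are not stably isomorphic to any freely generated relation. We also construct an increasing sequence of freely generated ergodic relations, each of index $3$ in the next, whose union is not essentially free.
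\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{(A)} By the theorem of Feldman and Moore \cite{FM}, each countable Borel equivalence relation is the orbit equivalence relation of a Borel action of a countable group. When the underlying space is a standard probability space $(X,\mu)$ and the action preserves $\mu$, the relation is called \defn{pmp}. It is \defn{freely generated} if, after a null set is discarded, the action can be chosen to be free.

Feldman and Moore asked whether all ergodic pmp equivalence relations are freely generated. The first counterexamples were found by Furman \cite{F}; they include restrictions of certain actions of higher rank lattices to sets of irrational measure. One would then like a criterion telling which relations are freely generated. The definition quantifies over all countable groups and all their actions, and the issue is whether this quantifier can be eliminated.

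Kechris \cite{K2} gave a precise form to this question. For each pmp equivalence relation $E$, he put a Polish topology on the set $S(E)$ of Borel subequivalence relations of $E$, taken modulo null sets. Many familiar classes, such as the ergodic or the hyperfinite relations, are Borel in $S(E)$. The set
\[
\FG_E:=\{F\in S(E)\mid F\text{ is freely generated}\}
\]
is analytic, and Kechris asked whether it is Borel. We show that in general it is not (see Corollary~\ref{cor:complete}).

\begin{theorem}\label{thm:intro1}
There is an ergodic pmp equivalence relation $E$ such that both $\FG_E$ and $\{F\in \FG_E\mid F\text{ is ergodic}\}$ are complete analytic subsets of $S(E)$.
\end{theorem}

The relation $E$ is itself freely generated, by an explicit action.

Furman's examples with irrational measure become freely generated after a rescaling, so it is natural to allow rescalings. Let $I_\N:=\N\times\N$, and give $X\times\N$ the product of $\mu$ and counting measure. We call an ergodic pmp relation $F$ \defn{stably freely generated} if the restriction of $F\times I_\N$ to some Borel set of finite positive measure is freely generated. Theorem~\ref{thm:intro1} comes from the following statement, which covers both notions at once (see Theorem~\ref{thm:reduction}).

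\begin{theorem}\label{thm:intro2}
There are an ergodic pmp equivalence relation $E$ and a Borel map $T\mapsto R_T$, from trees on $\N$ to ergodic members of $S(E)$, such that:
\begin{enumerate}
\item[(i)] if $T$ is ill-founded, then $R_T$ is freely generated;
\item[(ii)] if $T$ is well-founded, then $R_T$ is not stably freely generated.
\end{enumerate}
\end{theorem}

Thus any Borel condition which holds for all freely generated ergodic relations also holds for some ergodic relation which is not even stably freely generated.

Here is the idea of the proof. Split $X$ into two sets whose measures have irrational ratio, let groups $\Gamma_0,\Gamma_1$ act on these two sets as Bernoulli shifts, and add an ergodic transformation in free position. If $\Gamma_0\cong\Gamma_1$, then the two actions may be regarded as a single action, and the resulting relation is freely generated. Conversely, suppose that the relation is stably freely generated, by a group $\Delta$. For the groups that we use, cocycle superrigidity places both $\Gamma_i$ inside $\Delta$, up to finite kernels. Their images act on the \emph{whole} space. If the two groups are sufficiently different, then following the orbits of these images shows that the measure of the whole space is a rational multiple of the measure of each of the two sets, which is absurd.

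A weaker form of freeness is used in the theory of Borel reducibility. A countable Borel equivalence relation is \defn{essentially free} if it is Borel reducible to the orbit equivalence relation of a free Borel action of a countable group. Thomas \cite{T} proved that some relations are not essentially free. J.~Z.~Chen \cite{C} recently showed, answering another question of Kechris, that essential freeness passes to extensions of finite index. Our last result shows that it can be lost along an infinite chain of such extensions (see Section~\ref{sec:unions}).

\begin{theorem}\label{thm:intro3}
There are ergodic pmp equivalence relations $F_0\subseteq F_1\subseteq\dotsb$, each generated by a free Borel action of a countable group and each of index $3$ in the next, such that the restriction of $\bigcup_nF_n$ to a non-null Borel set is never essentially free.
\end{theorem}

The one deep result on which we rely is Popa's cocycle superrigidity theorem \cite{P2}. Several of our methods also have earlier sources. The use of an irrational measure as an obstruction is from \cite{F}, and the use of Popa's theorem against essential freeness is from \cite{T}. Lemma~\ref{lm:anchor} is a form of a theorem of Adams and Spatzier \cite{AS}; we include a proof since we need it for non-ergodic actions. Locating rigid subrelations inside the factors of a free product is the method of Ioana-Peterson-Popa \cite{IPP} and Alvarez-Gaboriau \cite{AG}. In contrast to the situation of two given free product decompositions, here nothing is assumed about the group $\Delta$. Quotients of Bernoulli shifts by compact groups, used in Section~\ref{sec:unions}, appear in \cite{P1}.

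\medskip
\noindent\textbf{(B)} Section~\ref{sec:prelims} collects the facts we need about equivalence relations, Kazhdan groups and abelian groups. In Section~\ref{sec:products} we construct our equivalence relations and the trees attached to their classes. In Section~\ref{sec:free} we prove the obstruction to free generation, and deduce Theorems~\ref{thm:intro1} and~\ref{thm:intro2}. Section~\ref{sec:unions} contains the proof of Theorem~\ref{thm:intro3}, and Section~\ref{sec:problems} some remaining questions.

\section{Preliminaries}\label{sec:prelims}

Our reference for descriptive set theory is \cite{K1}. The Lusin-Novikov theorem \cite[18.10]{K1} will be used routinely to check that sets and maps are Borel. An analytic set is \defn{complete analytic} if every analytic subset of a Polish space is its preimage under a Borel map.

\subsection{Inner maps}

Let $F$ be a countable Borel equivalence relation on $Y$ preserving a $\sigma$-finite measure $\nu$. The $F$-saturation of a null set is null. So we may, and will, turn countably many almost everywhere identities into true identities by deleting an invariant null set.

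An \defn{inner map} is a Borel map $f:W\to Y$, with $W\subseteq Y$ Borel, such that $f(w)\mathrel Fw$ for all $w\in W$. An action of a countable group on $W$ is \defn{inner} if each group element acts by an inner map. Such an action preserves $\nu|W$.

\begin{lemma}\label{lm:inner}
Let $f:W\to Y$ be an inner map. Then $\nu(W)=\int|f^{-1}(y)|\,d\nu(y)$. In particular, if $\nu(W)<\infty$, then $f^{-1}(f(w))$ is finite for almost every $w\in W$.
\end{lemma}
\begin{proof}
Partition $W$ into countably many Borel sets on which $f$ is injective. On each of them $f$ preserves measure, and summing gives the formula. If $\nu(W)<\infty$, then the set of points with infinite preimage is null, and hence so is its saturation.
\end{proof}

\subsection{The space of subequivalence relations}\label{sec:space}

Let $E$ be a pmp equivalence relation on a nonatomic space $(X,\mu)$. Its \defn{full group} $[E]$ consists of the inner bijections of $X$, modulo null sets. It is a Polish group for the metric $d(U,V):=\mu\{x\mid Ux\ne Vx\}$. For $U\in[E]$ and $F\in S(E)$, put
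\[
m(U,F):=\mu\{x\mid Ux\mathrel Fx\}.
\]
The weakest topology on $S(E)$ making all the functions $m(U,\cdot)$ continuous is Polish \cite[Chapter~4]{K2}. Since $m$ is $1$-Lipschitz in $U$, it is jointly continuous.

Suppose that $(F_a)_{a\in A}$ is a family of subequivalence relations of $E$, indexed by a standard Borel space, and that $\{(a,x,y)\mid x\mathrel{F_a}y\}$ is Borel. Then each function $a\mapsto m(U,F_a)$ is Borel, and so $a\mapsto F_a$ is a Borel map into $S(E)$.

The following upper bound is known; we recall the argument.

\begin{proposition}\label{prop:analytic}
$\FG_E$ and $\{F\in\FG_E\mid F\text{ is ergodic}\}$ are analytic.
\end{proposition}
\begin{proof}
Fix $V_0,V_1,\dotsc\in[E]$ whose graphs cover $E$. Then $F\in\FG_E$ iff there is $(U_n)\in[E]^\N$ such that:
\begin{itemize}
\item $\{U_n\mid n\in\N\}$ is a subgroup of $[E]$;
\item $d(U_n,1)\in\{0,1\}$ and $m(U_n,F)=1$, for each $n$;
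\item $m(V_k,F)=\mu\{x\mid\exists n\,(U_nx=V_kx)\}$, for each $k$.
\end{itemize}
These conditions are Borel in $(F,(U_n))$. Finally, the ergodic relations form a $G_\delta$ set \cite[10.1]{K2}.
\end{proof}

\subsection{Kazhdan groups}\label{sec:kazhdan}

Let $N$ be a countable group with property (T). We use this property in the following form: there are a finite $N_0\subseteq N$ and $\varepsilon>0$ such that, in any unitary representation of $N$, a unit vector which is moved by less than $\varepsilon$ by each element of $N_0$ is not orthogonal to the space of invariant vectors \cite[1.1.9]{BHV}.

\begin{theorem}[Popa {\cite[Theorem~0.1]{P2}}]\label{thm:popa}
Let $\Gamma$ be a countable group which has an infinite normal subgroup with property (T). Let $\Gamma$ act by shift on $Y=B^\Gamma$, with the product measure, where $B$ is a standard probability space. Let $\Delta$ be a countable group and $\alpha:\Gamma\times Y\to\Delta$ a Borel cocycle. Then there are a Borel map $b:Y\to\Delta$ and a homomorphism $\rho:\Gamma\to\Delta$ such that
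\[
b(\gamma y)\,\alpha(\gamma,y)\,b(y)^{-1}=\rho(\gamma)
\]
for all $\gamma\in\Gamma$ and almost all $y\in Y$.
\end{theorem}

\begin{corollary}\label{cor:popa}
Let $\Gamma,Y,\Delta$ be as above, and let $\Delta$ have a free Borel action on $W$. Let $f:Y\to W$ be a Borel map, defined almost everywhere, with $f(\gamma y)\in\Delta\cdot f(y)$. Then there are a Borel map $b:Y\to\Delta$ and a homomorphism $\rho:\Gamma\to\Delta$ such that $f'(y):=b(y)\cdot f(y)$ satisfies $f'(\gamma y)=\rho(\gamma)\cdot f'(y)$ almost everywhere.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:popa} to the cocycle defined by $f(\gamma y)=\alpha(\gamma,y)\cdot f(y)$.
\end{proof}

\textbf{From now on, $H$ is a fixed torsion-free cocompact lattice in $\mathrm{SL}_3(\R)$.} Such lattices exist by \cite{B}. The group $H$ is infinite and finitely generated, and it has property (T) \cite[Chapter~1]{BHV}.

\begin{lemma}\label{lm:cohopf}
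A subgroup of $H$ which is isomorphic to a subgroup of finite index has finite index.
\end{lemma}
\begin{proof}
$H$ acts freely, properly and cocompactly on the contractible $5$-manifold $M=\mathrm{SL}_3(\R)/\mathrm{SO}(3)$. So $L\le H$ has finite index iff the aspherical manifold $L\backslash M$ is compact, iff the fifth homology group of $L$ with coefficients in $\Z/2$ is nonzero.
\end{proof}

\subsection{Abelian groups and trees}\label{sec:abelian}

Let $P:=\Z[1/2]/\Z$ be the Pr\"ufer $2$-group. It is divisible, it has no proper subgroup of finite index, and its quotient by any finite subgroup is isomorphic to $P$. An abelian $2$-group is \defn{reduced} if it contains no copy of $P$.

\begin{lemma}\label{lm:reduced}
If $A$ is a reduced abelian $2$-group and $C\le A$ is finite, then $A/C$ is reduced.
\end{lemma}
\begin{proof}
Multiplication by $|C|$ induces a homomorphism $A/C\to A$ whose kernel has finite exponent. It would take a copy of $P$ onto a copy of $P$.
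\end{proof}

Let $\Tr$ be the Polish space of nonempty trees on $\N$. The ill-founded trees form a complete analytic subset \cite[27.1]{K1}. We need the classical coding of trees by abelian $2$-groups, carried out inside the single countable group
\[
D:=\bigoplus_{u\in\N^{<\N}}P_u,
\]
where each $P_u$ is a copy of $P$. For $u\in\N^{<\N}$, let $a_u\in D$ have coordinate $2^{-(|u|-k+1)}$ at $u|k$, for $1\le k\le|u|$, and all other coordinates $0$. Thus
\[
a_\emptyset=0,\qquad 2a_{u^\frown n}=a_u.
\]
For $T\in\Tr$, let $A(T)\le D$ be generated by $\{a_u\mid u\in T\}$. Note that $A(T)\cap P_\emptyset=0$. Also put
\[
T^*:=\{\emptyset\}\cup\{n^\frown u\mid n\in\N,\ u\in T\}.
\]

\begin{lemma}\label{lm:trees}
If $T$ is well-founded, then $A(T^*)$ is reduced. If $T$ is ill-founded, then $A(T^*)\cong A(T^*)\oplus P$.
\end{lemma}
\begin{proof}
For any tree $U$, each element of $A(U)$ has the form $\sum_{u\in I}a_u$ for a finite \emph{set} $I\subseteq U\setminus\{\emptyset\}$. Indeed, it is a sum of generators, and repeated terms can be removed using $2a_{u^\frown n}=a_u$. The set $I$ is determined by the element: if $I\ne J$ and $u\in I\triangle J$ has maximal length, then the sums over $I$ and $J$ differ by $1/2$ at coordinate $u$. It follows that $U\mapsto A(U)$ preserves arbitrary intersections.

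Moreover $2A(U)=A(U')$, where $U'$ consists of $\emptyset$ and the nodes with a proper extension in $U$. By transfinite induction, a divisible subgroup of $A(U)$ is contained in $A(U^{(\xi)})$ for each iterate $U^{(\xi)}$ of this derivative. If $T$ is well-founded, then the iterates of $T^*$ reach $\{\emptyset\}$, so $A(T^*)$ is reduced.

If $\beta$ is an infinite branch of $T$, then for each $n$ the elements $a_{n^\frown(\beta|k)}$, $k\in\N$, generate a copy of $P$. These copies use disjoint sets of coordinates. So $A(T^*)$ contains $\bigoplus_\N P$, which is a direct summand because it is divisible. This summand absorbs a further copy of $P$.
\end{proof}

\section{A family of free products}\label{sec:products}

\subsection{The construction}\label{sec:construction}

Fix an irrational $t\in(0,1)$, and put
\[
G:=H\times D,\qquad \Sigma:=G*\langle s\rangle,
\]
where $s$ has infinite order. Let $\Sigma$ act by shift on
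\[
\{0,1\}^{\Sigma/G}\times[0,1]^\Sigma.
\]
Give $0,1$ the masses $t,1-t$, give $[0,1]$ Lebesgue measure, and let $\mu$ be the product measure. Let $X$ be the free part of the action, which is conull, and let $E$ be the orbit equivalence relation on $X$.

For $i=0,1$, let $X_i\subseteq X$ consist of the points whose coordinate at the coset $G$ is $i$. These sets are $G$-invariant, and
\begin{equation}\label{eq:irrational}
\mu(X_0)/\mu(X_1)=t/(1-t)\text{ is irrational.}
\end{equation}
By the normal form theorem for free products, $G$ acts freely on $(\Sigma/G)\setminus\{G\}$. Hence each subgroup $\Gamma\le G$ acts on $X_i$, with the normalized measure, as a Bernoulli shift $B^\Gamma$. Here $B$ is the product of the coordinate spaces over a set of representatives for the free $\Gamma$-orbits of coordinates. In the same way $\langle s\rangle$ acts freely on all the coordinates, so $s$ is ergodic on $X$.

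Now let $A_0,A_1\le D$, and put $\Gamma_i:=H\times A_i$. A \defn{block} is a $\Gamma_0$-orbit in $X_0$ or a $\Gamma_1$-orbit in $X_1$. We write $[x]$ for the block containing $x$. Let
\[
R=R(A_0,A_1)\subseteq E
\]
be the smallest equivalence relation which relates any two points of a block and relates each $x$ to $sx$. It is Borel, and it is ergodic since $s$ is.

\begin{proposition}\label{prop:free}
If $A_0\cong A_1$, then $R(A_0,A_1)$ is freely generated.
\end{proposition}
\begin{proof}
Let $\phi:\Gamma_0\to\Gamma_1$ be an isomorphism. Let $\gamma\in\Gamma_0$ act as $\gamma$ on $X_0$ and as $\phi(\gamma)$ on $X_1$. Together with $s$, this gives a Borel action of $\Gamma_0*\langle s\rangle$ whose orbit equivalence relation is $R$. At any given point, a nontrivial reduced word of $\Gamma_0*\langle s\rangle$ acts as a reduced word of $\Sigma$ with the same number of syllables. So the action is free.
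\end{proof}

\subsection{The tree of blocks}

For an $R$-class $C$, let $\cT_C$ be the oriented graph whose vertices are the blocks in $C$, with one edge for each $x\in C$, going from $[x]$ to $[sx]$. It is connected. We will use repeatedly that \emph{its edges are points of $C$}.

Let $\cT$ be the Bass-Serre tree of $\Sigma$, regarded as an HNN extension of $G$ over the trivial group \cite{S}. Its vertices are the cosets $G\sigma$, and it has one edge for each $\sigma\in\Sigma$, going from $G\sigma$ to $Gs\sigma$. Let $\ell(\sigma)$ be the distance in $\cT$ from $G$ to $G\sigma$.

\begin{lemma}\label{lm:tree}
$\cT_C$ is a tree. If $x,\sigma x\in C$, then the distance from $[x]$ to $[\sigma x]$ in $\cT_C$ is $\ell(\sigma)$.
\end{lemma}
\begin{proof}
Fix $x\in C$. Send the edge $\sigma x$ of $\cT_C$ to the edge $\sigma$ of $\cT$, and the vertex $[\sigma x]$ to $G\sigma$. Since $\Sigma$ acts freely, this is a well-defined morphism of oriented graphs, and it is injective on edges. So it takes paths without backtracking to paths without backtracking, which are geodesics in $\cT$. Both statements follow.
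\end{proof}

\subsection{Invariant blocks}\label{sec:invariant}

Let $\widetilde R:=R\times I_\N$ on $X\times\N$. We identify $X$ with $X\times\{0\}$, and we write $\mu$ also for its product with counting measure. For $z\in X\times\N$, let $\bar z\in X$ be its first coordinate, and let $C_z$ be the $R$-class of $\bar z$. Until the end of Section~\ref{sec:free}, ``inner'' refers to $\widetilde R$.

In the next two lemmas, $Z\subseteq X\times\N$ is a Borel set of finite measure, and $K$ is a countable group with a free inner action $(k,z)\mapsto k\cdot z$ on $Z$.

\begin{lemma}\label{lm:unique}
Suppose $K$ is infinite. For $z\in Z$, let $V_z$ be a finite nonempty set of blocks in $C_z$, such that $\{(z,x)\mid[x]\in V_z\}$ is Borel and $V_{k\cdot z}=V_z$ for all $k\in K$. Then $|V_z|=1$ for almost every $z$.
\end{lemma}
\begin{proof}
Fix a Borel linear order on $X$. When $|V_z|>1$, the subtree of $\cT_{C_z}$ spanned by $V_z$ has a finite nonempty set of edges; let $e(z)\in C_z$ be the least of them. Then $e$ is an inner map which is constant on $K$-orbits, so all its nonempty fibers are infinite. By Lemma~\ref{lm:inner}, its domain is null.
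\end{proof}

An \defn{anchor} for the action of $K$ is an inner map $q:Z\to X$ such that $[q(k\cdot z)]=[q(z)]$ for all $k\in K$ and almost all $z\in Z$.

\begin{lemma}\label{lm:anchor}
If $K$ has an infinite normal subgroup $N$ with property (T), then the action of $K$ has an anchor.
\end{lemma}
\begin{proof}
It is enough to find an anchor $q$ for $N$. For then, given $k\in K$, normality shows that $z\mapsto q(k\cdot z)$ is another anchor for $N$, and Lemma~\ref{lm:unique} applies to the action of $N$ and the sets $\{[q(z)],[q(k\cdot z)]\}$. By exhaustion, it is further enough to show that whenever $\mu(Z)>0$, there is an anchor for $N$ on some non-null $N$-invariant Borel subset of $Z$.

Let $0<\lambda<1$. The metric of a tree is conditionally of negative type, so $\sigma\mapsto\lambda^{\ell(\sigma)}$ is positive definite on $\Sigma$ \cite[Section~2.3 and Appendix~C]{BHV}. Take a unitary representation $\pi$ of $\Sigma$ on a separable Hilbert space $\cH$, with a cyclic unit vector $\eta$, such that
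\[
\langle\pi(\sigma)\eta,\eta\rangle=\lambda^{\ell(\sigma)}.
\]
For every $\zeta\in\cH$ we have
\begin{equation}\label{eq:decay}
\langle\pi(\sigma)\zeta,\eta\rangle\to0\quad\text{as }\ell(\sigma)\to\infty.
\end{equation}
Indeed, this holds for $\zeta=\pi(\tau)\eta$ because $\ell(\sigma\tau)\ge\ell(\sigma)-\ell(\tau)$, and such vectors span a dense subspace.

Define a cocycle $c:N\times Z\to\Sigma$ by $c(k,z)\bar z=\overline{k\cdot z}$. Normalize the measure on $Z$, and let $N$ act unitarily on $L^2(Z,\cH)$ by
\[
(k\xi)(k\cdot z):=\pi(c(k,z))\xi(z).
\]
The constant function $\eta$ satisfies $\langle k\eta,\eta\rangle=\int_Z\lambda^{\ell(c(k,z))}\,dz$. For each $k$, this tends to $1$ as $\lambda\to1$. So by property (T), if $\lambda$ is close enough to $1$, there is an invariant $\xi\in L^2(Z,\cH)$ which is not orthogonal to the constant function $\eta$. Fix such a $\lambda$ and a Borel representative of $\xi$. We may assume that $\xi(k\cdot z)=\pi(c(k,z))\xi(z)$ for all $k,z$.

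Define $f_z:C_z\to[0,\|\xi(z)\|]$ by
\[
f_z(\sigma\bar z):=|\langle\pi(\sigma)\xi(z),\eta\rangle|\qquad\text{for }\sigma\bar z\in C_z.
\]
Since $\sigma\bar z=\sigma c(k,z)^{-1}\,\overline{k\cdot z}$, we have $f_{k\cdot z}=f_z$ for $k\in N$. So the set $Z'$ of those $z$ for which $f_z$ is not identically $0$ is $N$-invariant. It is non-null, because $f_z(\bar z)=|\langle\xi(z),\eta\rangle|$.

For $z\in Z'$, consider the set of blocks
\[
\{[y]\mid y\in C_z,\ f_z(y)>\tfrac12\sup f_z\}.
\]
It is nonempty, and it is bounded in $\cT_{C_z}$ by \eqref{eq:decay} and Lemma~\ref{lm:tree}. A nonempty bounded set of vertices of a tree has a center, namely the common midpoint of all geodesics realizing its diameter. Let $v(z)$ be this center if it is a vertex, and otherwise the initial vertex of the edge containing it. Then $v(k\cdot z)=v(z)$ for $k\in N$. The set $\{(z,x)\mid z\in Z',\ x\in v(z)\}$ is Borel with countable nonempty sections, and any Borel uniformization of it is an anchor for $N$ on $Z'$.
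\end{proof}

\section{Free generation}\label{sec:free}

\subsection{The obstruction}

Our goal here is the following counterpart to Proposition~\ref{prop:free}.

\begin{theorem}\label{thm:obstruction}
Let $A_0,A_1\le D$. If $A_1$ is reduced and $A_0$ is not, then $R(A_0,A_1)$ is not stably freely generated.
\end{theorem}

Suppose, towards a contradiction, that $Z\subseteq X\times\N$ is Borel, that $0<\mu(Z)<\infty$, and that $\widetilde R|Z$ is generated by a free action $(\delta,z)\mapsto\delta\cdot z$ of a countable group $\Delta$.

Since $R$ is ergodic, there is an inner map $p:X\to Z$, defined almost everywhere. Apply Corollary~\ref{cor:popa} to $p|X_0$ and to $p|X_1$. The modified map is still inner, so we may assume that there are homomorphisms $\rho_i:\Gamma_i\to\Delta$ with
\begin{equation}\label{eq:equivariant}
p(\gamma x)=\rho_i(\gamma)\cdot p(x)\qquad\text{for }\gamma\in\Gamma_i,\ x\in X_i.
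\end{equation}
By Lemma~\ref{lm:inner}, we may also assume that $p$ is finite-to-one. Put
\[
\Delta_i:=\rho_i(\Gamma_i),\qquad H_i:=\rho_i(H),\qquad Z_i:=p(X_i).
\]
Then $Z_i$ is a $\Delta_i$-invariant Borel set. By \eqref{eq:equivariant}, the function $x\mapsto|p^{-1}(p(x))\cap X_i|$ on $X_i$ is $\Gamma_i$-invariant, so it is almost everywhere equal to a positive integer $n_i$. Lemma~\ref{lm:inner} gives
\begin{equation}\label{eq:measure}
\mu(X_i)=n_i\,\mu(Z_i).
\end{equation}

Since $p$ is finite-to-one and $\Gamma_i$ acts freely, $\ker\rho_i$ is finite. As $H$ is torsion-free, $\ker\rho_i\le A_i$. Therefore
\[
\Delta_i=H_i\times\rho_i(A_i),\qquad H_i\cong H.
\]
The group $\Delta_0$ contains a copy of $P$. The group $\Delta_1$ does not, since its torsion elements lie in $\rho_1(A_1)$, which is reduced by Lemma~\ref{lm:reduced}.

Recall that two subgroups of $\Delta$ are \defn{commensurable} if their intersection has finite index in both. For $i\in\{0,1\}$ and $z\in Z$, an \defn{$i$-address} of $z$ is a pair $(\delta,j)\in\Delta\times\{0,1\}$ such that
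\[
\delta\cdot z\in Z_j\qquad\text{and}\qquad\delta H_i\delta^{-1}\text{ is commensurable with }H_j.
\]
We call $j$ the \defn{type} of the address. The next three lemmas show that $i$-addresses exist, are essentially unique, and have type $i$.

\begin{lemma}\label{lm:exists}
Almost every $z\in Z$ has a $1$-address, and has a $0$-address of type $0$.
\end{lemma}
\begin{proof}
Fix $i$. By Lemma~\ref{lm:anchor}, the action of $\Delta_i$ on the whole of $Z$ has an anchor $q$. Define $\delta(z)\in\Delta$ by
\[
\delta(z)\cdot z=p(q(z)).
\]
The sets $W_j:=q^{-1}(X_j)$, for $j=0,1$, are $\Delta_i$-invariant and partition $Z$. For $z\in W_j$, we have $\delta(z)\cdot z\in Z_j$.

Let $z\in W_j$ and $k\in\Delta_i$. Then $q(k\cdot z)=\gamma q(z)$ for some $\gamma\in\Gamma_j$. By \eqref{eq:equivariant} and freeness, $\delta(k\cdot z)\,k=\rho_j(\gamma)\,\delta(z)$, whence
\[
\delta(k\cdot z)^{-1}\Delta_j=k\,\delta(z)^{-1}\Delta_j.
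\]
So $z\mapsto\delta(z)^{-1}\Delta_j$ is a $\Delta_i$-equivariant map from $W_j$ to the countable set $\Delta/\Delta_j$. The image of $\mu|W_j$ is a finite invariant measure, so it is concentrated on finite orbits. Thus for almost every $z\in W_j$, writing $\delta=\delta(z)$, the group
\[
K:=\Delta_i\cap\delta^{-1}\Delta_j\delta
\]
has finite index in $\Delta_i$.

For such a $z$, the subgroup $\delta(K\cap H_i)\delta^{-1}$ of $H_j\times\rho_j(A_j)$ is finitely generated. So its projection to the torsion abelian group $\rho_j(A_j)$ is finite. It follows that $\delta H_i\delta^{-1}\cap H_j$ has finite index in $\delta H_i\delta^{-1}$. By Lemma~\ref{lm:cohopf}, it has finite index in $H_j$ as well. Hence $(\delta,j)$ is an $i$-address of $z$.

Finally, let $i=0$. As $P$ has no proper subgroup of finite index, $K$ contains a copy of $P$. Then so does $\Delta_j$, and therefore $j=0$.
\end{proof}

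\begin{lemma}\label{lm:addresses}
For almost every $z\in Z$, if $(\delta,j)$ and $(\delta',j')$ are both $i$-addresses of $z$, then $j=j'$ and $\delta'\delta^{-1}\in\Delta_j$.
\end{lemma}
\begin{proof}
There are countably many choices of $i,\delta,j,\delta',j'$, so fix one which satisfies the two commensurability conditions. Then
\[
K:=\delta^{-1}H_j\delta\cap\delta'^{-1}H_{j'}\delta'
\]
is commensurable with $H_i$, hence infinite. The set
\[
W:=\{z\in Z\mid\delta\cdot z\in Z_j\text{ and }\delta'\cdot z\in Z_{j'}\}
\]
is $K$-invariant. For $z\in W$, consider the finite nonempty set of blocks
\[
V_z:=\{[x]\mid x\in X_j,\ p(x)=\delta\cdot z\}\cup\{[x']\mid x'\in X_{j'},\ p(x')=\delta'\cdot z\}.
\]
These blocks lie in $C_z$. Let $k\in K$, and write $\delta k\delta^{-1}=\rho_j(h)$ with $h\in H$. By \eqref{eq:equivariant}, the fiber of $p|X_j$ over $\delta k\cdot z$ is the image under $h$ of the fiber over $\delta\cdot z$. So the two fibers meet the same blocks. The same holds for $\delta',j'$, and thus $V_{k\cdot z}=V_z$.

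By Lemma~\ref{lm:unique}, $V_z$ is a single block for almost every $z\in W$. For such a $z$, take $x,x'$ as in the definition of $V_z$. Then $j=j'$, and $x'=\gamma x$ for some $\gamma\in\Gamma_j$. So $\delta'\cdot z=\rho_j(\gamma)\delta\cdot z$, and $\delta'\delta^{-1}=\rho_j(\gamma)$ by freeness.
\end{proof}

\begin{lemma}\label{lm:type}
No conjugate of $H_1$ is commensurable with $H_0$. In particular, all $1$-addresses have type $1$.
\end{lemma}
\begin{proof}
Suppose that $\delta_0H_1\delta_0^{-1}$ is commensurable with $H_0$. By Lemma~\ref{lm:exists}, for almost every $z\in Z$ the point $\delta_0\cdot z$ has a $0$-address $(\delta,0)$. Then $(\delta\delta_0,0)$ is a $1$-address of $z$. But every point of the non-null set $Z_1$ also has the $1$-address $(1_\Delta,1)$. This contradicts Lemma~\ref{lm:addresses}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\Lambda_i$ be the group of all $\delta\in\Delta$ such that $\delta H_i\delta^{-1}$ is commensurable with $H_i$. It contains $\Delta_i$. For $\delta\in\Lambda_i$, the set $\delta^{-1}\cdot Z_i$ depends only on the coset $\Delta_i\delta$, and it has measure $\mu(Z_i)>0$. By Lemmas~\ref{lm:exists} and~\ref{lm:type}, for each $i$ these sets cover almost all of $Z$. By Lemma~\ref{lm:addresses}, the sets corresponding to distinct cosets have null intersection. Hence $m_i:=[\Lambda_i:\Delta_i]$ is finite, and $\mu(Z)=m_i\,\mu(Z_i)$. Together with \eqref{eq:measure}, this yields
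\[
\frac{\mu(X_0)}{\mu(X_1)}=\frac{n_0m_1}{n_1m_0},
\]
contrary to \eqref{eq:irrational}.
\end{proof}

\subsection{The complexity of free generation}

Let $E$ be as in Section~\ref{sec:construction}. For $T\in\Tr$, put
\[
R_T:=R\big(A(T^*)\oplus P_\emptyset,\ A(T^*)\big).
\]

\begin{theorem}\label{thm:reduction}
The map $T\mapsto R_T$ from $\Tr$ to $S(E)$ is Borel, and each $R_T$ is ergodic. For $T\in\Tr$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is ill-founded.
\item[(ii)] $R_T$ is freely generated.
\item[(iii)] $R_T$ is stably freely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $a\in D$, the set $\{T\mid a\in A(T^*)\}$ is open. So $\{(T,x,y)\mid x\mathrel{R_T}y\}$ is Borel, and the map is Borel by Section~\ref{sec:space}. Ergodicity was noted in Section~\ref{sec:construction}.

(i)$\implies$(ii): by Lemma~\ref{lm:trees} and Proposition~\ref{prop:free}.

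(ii)$\implies$(iii) is trivial.

(iii)$\implies$(i): if $T$ is well-founded, then $A(T^*)$ is reduced by Lemma~\ref{lm:trees}, while $A(T^*)\oplus P_\emptyset$ is not. So Theorem~\ref{thm:obstruction} applies.
\end{proof}

\begin{corollary}\label{cor:complete}
$\FG_E$ and $\{F\in\FG_E\mid F\text{ is ergodic}\}$ are complete analytic. Moreover, every coanalytic subset of $S(E)$ containing all the freely generated ergodic relations contains an ergodic relation which is not stably freely generated.
\end{corollary}
\begin{proof}
The first statement follows from Proposition~\ref{prop:analytic} and Theorem~\ref{thm:reduction}. If the second failed for some coanalytic set, then its preimage under $T\mapsto R_T$ would be the set of ill-founded trees, which is not coanalytic.
\end{proof}

The same proof applies with $E$ replaced by any pmp equivalence relation containing it.

\section{Increasing unions}\label{sec:unions}

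We now prove Theorem~\ref{thm:intro3}. This section uses only Section~\ref{sec:prelims}, and the letters $X,\mu$ will have a new meaning.

Let $S_3$ be the symmetric group on three letters, and fix a transposition $\tau\in S_3$. Let $B:=S_3^\N$, a compact group, with its Haar measure. On $B^H$, let $H$ act by shift, and let $B$ act by left multiplication in all coordinates at once. These two actions commute and preserve the product measure.

The action of $B$ is free. For $1\ne h\in H$, the set of $y$ with $hy\in By$ is closed. It is also null, since for such a $y$ the element $y(h^{-1}g)y(g)^{-1}$ does not depend on $g\in H$. So the free part $Y$ of the action of $H\times B$ is an invariant conull Borel set.

Consider the compact subgroups
\[
K_n:=\{b\in B\mid\forall m\ge n\ (b(m)\in\{1,\tau\})\}.
\]
Each has index $3$ in the next. Let $X$ be the standard Borel space of $K_0$-orbits in $Y$, with the image measure $\mu$. Define
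\[
K_0y\mathrel{F_n}K_0y'\iff y'\in(H\times K_n)y,
\qquad\qquad F:=\bigcup_nF_n.
\]

\begin{lemma}
Each $F_n$ is ergodic, has index $3$ in $F_{n+1}$, and is generated by a free measure preserving Borel action of $H\times(\Z/3)^n$.
\end{lemma}
\begin{proof}
$F_0$ is generated by a factor of the Bernoulli shift of $H$, so each $F_n$ is ergodic. The statement about the index follows from freeness of the action on $Y$.

Let $Y_n$ be the space of $K_n$-orbits in $Y$, with the image measure. Then $H$ acts freely on $Y_n$. A Borel section of $Y\to Y_n$ identifies $Y$ with $Y_n\times K_n$, and since the measure on $Y$ is $K_n$-invariant, it becomes the product measure. So $X$ is identified with the product of $Y_n$ and a uniform probability space with $3^n$ points. Two points of this product are $F_n$-related iff their first coordinates lie in the same $H$-orbit. Now let $H$ act on the first factor, and let $(\Z/3)^n$ act simply transitively on the second.
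\end{proof}

In particular, $F$ is an ergodic pmp equivalence relation. The next result completes the proof of Theorem~\ref{thm:intro3}.

\begin{proposition}
The restriction of $F$ to a non-null Borel set is not essentially free.
\end{proposition}
\begin{proof}
Suppose otherwise. By ergodicity, we may precompose a reduction with an inner map, to obtain a Borel reduction $f$ defined on an invariant conull subset of $X$. Its target is the orbit equivalence relation of a free Borel action of a countable group $\Delta$. The fibers of $f$ are contained in $F$-classes, and a Borel choice of one point from each fiber gives an inner map with the same fibers. So by Lemma~\ref{lm:inner},
\begin{equation}\label{eq:finite}
f^{-1}(f(x))\text{ is finite for almost every }x\in X.
\end{equation}

Apply Corollary~\ref{cor:popa} to the action of $H$ on $Y$ and the map $y\mapsto f(K_0y)$. We get a Borel map $b:Y\to\Delta$ and a homomorphism $\rho:H\to\Delta$ such that
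\[
f'(y):=b(y)\cdot f(K_0y)
\]
satisfies $f'(hy)=\rho(h)\cdot f'(y)$ almost everywhere.

Let $L:=\bigoplus_\N S_3$, a countable subgroup of $\bigcup_nK_n$. For $l\in L$, define $\theta(l,y)\in\Delta$ by $f'(ly)=\theta(l,y)\cdot f'(y)$. Since $l$ commutes with $H$,
\[
\theta(l,hy)=\rho(h)\,\theta(l,y)\,\rho(h)^{-1}.
\]
Thus $H$ permutes the countably many level sets of $\theta(l,\cdot)$. A non-null level set is then invariant under a subgroup of finite index, and so is conull, because the Bernoulli shift is mixing. Hence $\theta(l,y)=\theta(l)$ almost everywhere, where $\theta:L\to\Delta$ is a homomorphism.

Let $\tau_n\in L$ be the copy of $\tau$ in the $n$th summand. As $\tau_n\in K_0$, we have
\[
\theta(\tau_n)=b(\tau_ny)\,b(y)^{-1}\qquad\text{for almost every }y.
\]
Now $\tau_n\to1$ in $B$, and $B$ acts continuously on the measure algebra of $Y$. So $b\circ\tau_n\to b$ in measure, and there is $n_0$ such that $\theta(\tau_n)=1$ for all $n\ge n_0$. The normal closure of $\tau$ in $S_3$ is all of $S_3$. So $\theta$ is trivial on the $n$th summand of $L$ for every $n\ge n_0$. In particular, it is trivial on the infinite group $M\le L$ generated by the $3$-cycles in those summands. That is, $f'(ly)=f'(y)$ for all $l\in M$ and almost all $y$.

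Choose a non-null Borel set $U\subseteq Y$ on which $b$ is constant. By Poincar\'e recurrence, for almost every $y\in U$ there are infinitely many $l\in M$ with $ly\in U$. For each of them, $f(K_0ly)=f(K_0y)$. The points $K_0ly\in X$ are pairwise distinct, since $B$ acts freely and $M\cap K_0=\{1\}$. This contradicts \eqref{eq:finite}.
\end{proof}

\section{Some open problems}\label{sec:problems}

The relations $R_T$ are subequivalence relations of a free action, and our obstruction to their free generation depends on the finiteness of the measure. It therefore says nothing about essential freeness.

\begin{problem}
Is the set of $F\in S(E)$ which are essentially free on a conull set Borel, for every pmp equivalence relation $E$?
\end{problem}

In Proposition~\ref{prop:free}, the group which generates $R_T$ varies with $T$, and it is not finitely generated.

\begin{problem}
Are there a single countable group $\Delta$ and a pmp equivalence relation $E$ such that the set of $F\in S(E)$ generated by a free action of $\Delta$ is not Borel? What if one instead allows all finitely generated groups?
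\end{problem}

Finally, one can fix the relation and vary only the scale.

\begin{problem}
Let $F$ be an ergodic pmp equivalence relation. Must the set of $r>0$, such that the restriction of $F\times I_\N$ to a set of measure $r$ is freely generated, be Borel?
\end{problem}

\end{document}
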